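\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\C{\mathbb C}
\def\cW{\mathcal W}\def\cH{\mathcal H}\def\cF{\mathcal F}\def\cC{\mathcal C}\def\bW{\mathbf W}
\def\sA{\mathsf A}\def\sJ{\mathsf J}\def\sL{\mathsf L}\def\sP{\mathsf P}\def\sQ{\mathsf Q}
\def\sS{\mathsf S}\def\sT{\mathsf T}\def\sV{\mathsf V}\def\sX{\mathsf X}\def\sY{\mathsf Y}\def\sZ{\mathsf Z}
\def\one{\mathsf 1}\def\fin{\mathrm{fin}}
\newcommand{\mk}[1]{\langle #1\rangle}
\DeclareMathOperator{\Kar}{Kar}\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
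\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Rep}{Rep}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Local Surgeries on Permutations and a Categorification of the Virasoro Algebra and $W_{1+\infty}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a monoidal category with biadjoints whose Grothendieck ring is an integral form of $W_{1+\infty}$ at central charge one, the algebra of fermion bilinears in the Boson-Fermion correspondence. For this central quotient, this solves a problem posed by Cautis, Lauda, Licata and Sussan. The objects are all the local ways of cutting and regluing a permutation, and they act on the Drinfeld centers of the categories $\Rep S_n$. Two objects are isomorphic as soon as they induce the same operator on Fock space. In particular we categorify the Virasoro algebra and the Sugawara construction. We also determine the morphism spaces modulo lower terms, and we prove an analogue of Khovanov's conjecture by computing the Grothendieck ring of the Karoubi envelope.
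\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Igor Frenkel's proposal to categorify conformal field theory has so far been pursued one field at a time. Khovanov treated the free boson by constructing a monoidal category $\cH$ whose Grothendieck ring is the Heisenberg algebra \cite{Kho,BSW}. Cautis and Licata lifted the Frenkel-Kac-Segal vertex operators \cite{CL}. Gonz\'alez lifted the free fermions \cite{Gon}, proving the categorical Boson-Fermion correspondence conjectured by Cautis and Sussan \cite{CS}.

The field which makes these theories conformal is the Virasoro field. Its modes are infinite quadratic expressions in the bosons, and they do not lie in the Grothendieck ring of $\cH$. They belong instead to the algebra $W_{1+\infty}$ of fermion bilinears. Cautis, Lauda, Licata and Sussan identified a central quotient $\bW$ of this algebra with the \emph{trace} of $\cH$. They singled out, as a different and open problem, the construction of a monoidal category having $W_{1+\infty}$ as its \emph{Grothendieck group} \cite[Section 1]{CLLS}. Our main result is the construction of such a category for the same quotient $\bW$ (see Theorem \ref{thm:main}).

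\subsection{The Virasoro algebra, $W_{1+\infty}$ and Fock space}
Let $\Lambda=\Q[p_1,p_2,\dots]$ be the ring of symmetric functions. The Heisenberg algebra acts on it by $\alpha_{-k}=p_k$ and $\alpha_k=k\,\partial/\partial p_k$ for $k>0$, and $\alpha_0=0$. The \emph{Sugawara construction} produces from these operators a Virasoro algebra of central charge one:
\begin{equation}\label{eq:vir}
L_n=\frac12\sum_{i+j=n}:\alpha_i\alpha_j:\,,\qquad [L_m,L_n]=(m-n)L_{m+n}+\delta_{m,-n}\frac{m^3-m}{12}.
\end{equation}
The colons indicate that annihilation operators are moved to the right. The Lie algebra $W_{1+\infty}$ is the central extension, by an element $C$, of the Lie algebra of differential operators on the circle. Under the Boson-Fermion correspondence it acts on $\Lambda$, and the $\alpha_n$ and $L_n$ come from operators of order zero and one. The action factors through the quotient $\bW$ of $U(W_{1+\infty})$ in which $C=1$ and the constant differential operator, which measures charge, is zero.

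\subsection{The algebra $W_{1+\infty}$ categorified}
We think of a permutation as a collection of closed strings of letters, one for each cycle. A \emph{local operation} marks a bounded number of letters, inspects a bounded neighborhood of the marks, and then inserts, deletes and reconnects letters there (Definition \ref{def:op}). Summing over all positions of the marks gives an endofunctor of
\[
\cF=\bigoplus_{n\ge0}\{\text{conjugation equivariant vector bundles on }S_n\},
\]
the sum of the Drinfeld centers of the categories $\Rep S_n$. Taking dimensions turns an object of $\cF$ into a class function, hence into a symmetric function. We define $\cW$ to be the category of \emph{all} local operations, with the natural transformations given by local rules as morphisms.

\begin{theorem}\label{thm:A}
The category $\cW$ is additive and monoidal, and each of its objects has a biadjoint. Two objects are isomorphic if and only if they induce the same operator on $\Lambda$, and
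\[K_0(\cW)\otimes\Q\cong\bW.\]
\end{theorem}

No generators or relations of $\bW$ enter the definition of $\cW$. The basis element $t^nD^r$ of $W_{1+\infty}$ turns out to correspond, up to lower terms, to the surgery which reconnects $r$ strands cyclically and inserts $n$ letters.

\begin{theorem}[categorical Sugawara construction]\label{thm:B}
There are objects $\sT_n\in\cW$, $n\in\Z$, with $[\sT_n]=2L_n$, such that $\sT_n$ is biadjoint to $\sT_{-n}$ and
\[
\sT_m\sT_n\;\cong\;\sT_n\sT_m\;\oplus\;\sT_{m+n}^{\oplus 2(m-n)}\;\oplus\;\one^{\oplus\,\delta_{m,-n}(m^3-m)/3}\qquad(m>n).
\]
\end{theorem}

The factor $2$ cannot be dropped, since the constant $\frac12$ in $[L_2,L_{-2}]$ is not a multiplicity.

Locality of the morphisms is essential here. Operators with nonnegative integer matrices can always be lifted to functors on a semisimple category. If one then allows all natural transformations, every subsum of \eqref{eq:vir} becomes a direct summand, and the Grothendieck group of the Karoubi envelope is uncountable. The test of a categorification is therefore whether its idempotents can be controlled. For Khovanov's category, the Grothendieck ring is a Weyl algebra in one variable before the Karoubi envelope is taken. Afterwards it is, rationally, a tensor product of countably many copies of that algebra. This was Khovanov's conjecture, proved in \cite{BSW}. The same pattern holds for $\cW$ (see Theorem \ref{thm:kar}).

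\begin{theorem}\label{thm:C}
The group $K_0(\Kar\cW)$ is free abelian with an explicit basis, and there is an algebra isomorphism
\[
K_0(\Kar\cW)\otimes\C\;\cong\;\bigotimes_{d\ge1}(\bW\otimes\C)^{\otimes d}
\]
under which $K_0(\cW)\otimes\C$ is the factor $d=1$.
\end{theorem}

The proofs rest on a compactness argument. We let cycles become infinitely long, so that the configurations of marks form a compact space. At a configuration with infinite cycles a surgery has a \emph{monodromy}, which compares the identifications it makes at the two ends of the strands. The monodromy and the finite cycles determine the surgery nearby, and the top layer of these invariants can be read from the induced operator. For Theorem \ref{thm:C} we also compute the morphism spaces of $\cW$ modulo lower terms (Theorem \ref{thm:hom}). The bottom layer of $\cW$ is built from copies of $\cH$, as \cite{CLLS} suggested it might be.

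Several ingredients have precedents. The cut-and-join operator is due to Goulden \cite{Gou}. Frenkel and Wang \cite{FW}, Lascoux and Thibon \cite{LT} and Wang \cite{Wan} realized the Virasoro algebra and $W_{1+\infty}$ on class functions of symmetric groups and wreath products. Our surgeries extend the partial permutations of Ivanov and Kerov \cite{IK}. Lee and Rajeev \cite{LR} obtained the Witt algebra, extended by finite matrices, from local operators on a single closed string. These works concern linear operators rather than categories. The use of spans of groupoids to lift oscillators goes back to Baez and Dolan \cite{BD}, and Morton and Vicary \cite{MV} related it to $\cH$. Our use of Quillen's theorem on filtered rings follows \cite{Kho,BSW}.

We categorify the algebra of modes. We do not categorify the state-field correspondence, so Frenkel's problem for a whole vertex algebra remains open. Nor do we treat an indeterminate central charge.

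The paper is organized as follows. Section \ref{sec:decat} recalls the algebra $\bW$. Section \ref{sec:ops} introduces local operations, and Section \ref{sec:germs} classifies them. Section \ref{sec:cat} defines $\cW$ and proves Theorems \ref{thm:A} and \ref{thm:B}. Section \ref{sec:hom} computes morphisms, and Section \ref{sec:kar} proves Theorem \ref{thm:C}.

\section{Fermion Bilinears and the Algebra $W_{1+\infty}$}\label{sec:decat}

\subsection{The Algebra $\bW$}
Identify $\Lambda$ with the charge zero part of fermionic Fock space, and let $\psi_j,\psi_j^*$, $j\in\Z+\frac12$, be the fermions. For $r\ge0$ and $n\in\Z$ put
\[w_{r,n}=\sum_j\Big(j-\frac n2\Big)^r:\psi_{j-n}\psi^*_j:.\]
These are the operators by which $W_{1+\infty}$ acts \cite{FKRW}. Up to sign and terms of lower order, $w_{r,n}$ is the action of $t^nD^r$, where $D=t\partial_t$. We use the same symbols for the corresponding elements of $\bW$, where $w_{0,0}=0$. Multiplying the two vertex operators of the Boson-Fermion correspondence \cite[Theorem 14.10]{Kac} gives the well known formula
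\[
\sum_{r,n}w_{r,n}\frac{z^r}{r!}u^{-n}=\frac1{\varsigma(z)}\Big(:\exp\sum_{k\ne0}\frac{\varsigma(kz)}{k}\alpha_ku^{-k}:-\,1\Big),\qquad \varsigma(z)=e^{z/2}-e^{-z/2}.
\]
Hence, as operators on $\Lambda$,
\begin{equation}\label{eq:top}
w_{r,n}=\frac1{r+1}\sum_{k_0+\dots+k_r=n}:\alpha_{k_0}\cdots\alpha_{k_r}:\;+\;(\text{normally ordered terms with fewer factors}).
\end{equation}
In particular $w_{0,n}=\alpha_n$, $w_{1,n}=L_n$ and
\begin{equation}\label{eq:cj}
w_{2,0}=\sum_{i,j>0}\big(\alpha_{-i}\alpha_{-j}\alpha_{i+j}+\alpha_{-i-j}\alpha_i\alpha_j\big).
\end{equation}
For any total order, the ordered monomials in the $w_{r,n}$ with $(r,n)\neq(0,0)$ span $\bW$. Moreover $\bW$ is generated by $w_{2,0}$ and the $\alpha_n$. Indeed, modulo terms of lower order, $[D^2,t^nD^r]=2n\,t^nD^{r+1}$ and $[t^{-1}D^{r+1},t]=(r+1)D^r$.

\subsection{Permutations with Symmetry}\label{subsec:G}
To compute characters in Section \ref{sec:kar} we will need permutations which commute with a finite group. So fix a finite abelian group $G$, and let $\Gamma=\Z\times G$, with $\sigma$ the generator of $\Z$. The reader interested only in Theorems \ref{thm:A} and \ref{thm:B} may take $G=1$. A $\Gamma$-set is then just a set with a permutation $\sigma$.

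A finite $\Gamma$-orbit is described by a triple $c=(A,k,h)$. Here $A$ is the quotient of $G$ that acts freely on it, $k$ is the number of $G$-orbits in it, and $h\in A$ is the element by which $\sigma^k$ acts. Let $\Lambda_G=\C[p_c]$ and $p_c^\perp=k|A|\,\partial/\partial p_c$. For a finite $\Gamma$-set $x$, let $p_x$ and $p_x^\perp$ be the products over its orbits. Then $p_x^\perp$ is adjoint to $p_x$ for the form in which the $p_x$ are orthogonal with $\langle p_x,p_x\rangle=|\Aut x|$, and
\begin{equation}\label{eq:emb}
p_y^\perp(p_x)=\sum_{y\hookrightarrow x}p_{x\setminus y},
\end{equation}
the sum being over equivariant embeddings. A finitely supported function $f$ on isomorphism classes of finite $\Gamma$-sets corresponds to the element $\ch f\in\Lambda_G$ with $\langle p_x,\ch f\rangle=f(x)$. For $G=1$ this is the Frobenius characteristic.

For a character $\chi$ of $A$ and $k>0$ put
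\[
\alpha_{-k}^{A,\chi}=\frac1{|A|}\sum_{h\in A}\chi(h)\,p_{A,k,h},\qquad \alpha_k^{A,\chi}=\frac1{|A|}\sum_{h\in A}\chi(h)^{-1}p^\perp_{A,k,h}.
\]
These are mutually commuting copies of the Heisenberg generators. Thus $\Lambda_G=\bigotimes_{(A,\chi)}(\Lambda\otimes\C)$ is a module over $\bW_G:=\bigotimes_{(A,\chi)}(\bW\otimes\C)$, where $A$ runs over the quotients of $G$. We write $w^{A,\chi}_{r,n}$ for the generators of the factor $(A,\chi)$.

An operator on $\Lambda_G$ has at most one normally ordered expansion $\sum c_{x,y}\,p_xp_y^\perp$, as one sees by applying it to the $p_y$ in order of increasing size. We may therefore speak of the coefficient of $p_xp_y^\perp$ in it.

\section{Local Operations on Permutations}\label{sec:ops}

From now on $\Gamma$-sets may be infinite. We call their elements \emph{letters} and their infinite $\sigma$-orbits \emph{lines}. ``Almost all'' means all but finitely many.

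\subsection{Types}
Let $I$ be a finite set. We call the elements of the free $\Gamma$-set $E_I=\Gamma\times I$ \emph{names}. A \emph{marking} of a $\Gamma$-set $x$ is a map $a\colon I\to x$, which we extend equivariantly to $E_I$. Its \emph{type} is the equivalence relation $a(e)=a(e')$ on $E_I$. We identify a type $\omega$ with the corresponding quotient of $E_I$, a marked $\Gamma$-set generated by its marks. The markings of $x$ of type $\omega$ are then the embeddings $\omega\hookrightarrow x$.

The types form a closed subspace $\Omega_I$ of $\{0,1\}^{E_I\times E_I}$, so $\Omega_I$ is compact and metrizable. A subset is clopen exactly when it is a Boolean combination of finitely many conditions $a(e)=a(e')$. All neighborhoods will be taken clopen. Write $\omega=\omega_\fin\sqcup\omega_\infty$ for the decomposition into finite and infinite orbits. The \emph{rank} of $\omega$ is its number of lines.

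\begin{lemma}\label{lem:small}
Every type $\omega$ has a neighborhood in which each type is the disjoint union of $\omega_\fin$ and a quotient of $\omega_\infty$. In it, all types other than $\omega$ have smaller rank.
\end{lemma}

\begin{proof}
Subgroups of $\Gamma$ are finitely generated, so $\omega$ is defined by finitely many equations between names. Impose these equations. Require also that the letters of $\omega_\fin$ stay distinct from each other and from one chosen letter in each infinite $\Gamma$-orbit. This gives the neighborhood. A quotient of $\omega_\infty$ with as many lines as $\omega_\infty$ is $\omega_\infty$ itself.
\end{proof}

\subsection{Surgeries and Local Maps}

\begin{definition}\label{def:op}
A \emph{surgery} consists of a clopen set $U\subset\Omega_I$, finite $G$-stable sets of names $D,J\subset E_I$, a finite $G$-set $N$ of \emph{new letters}, and a $G$-map $\tau\colon J\sqcup N\to E_I\sqcup N$. For a marking $a$ of $x$ with type in $U$, extend $a$ by the identity on $N$ and put
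\[
x_a=\big(x\setminus a(D)\big)\sqcup N,\qquad \sigma'(a(j))=a(\tau j)\ \ (j\in J\sqcup N),\qquad \sigma'=\sigma\text{ on all other letters}.
\]
We require that $\sigma'$ always be a well defined permutation of $x_a$, so that $x_a$ is again a $\Gamma$-set.

A \emph{local operation} $\sX$ is a finite disjoint union of surgeries. We write $\Omega(\sX)$ for the disjoint union of their sets $U$, and $\sX\mk x$ for the disjoint union of their sets of admissible markings of $x$. The \emph{rank} of $\sX$ is the largest rank of a type in $\Omega(\sX)$.
\end{definition}

For $\omega\in\Omega(\sX)$ let $\omega'$ be the result of the surgery on the marked set $\omega$ itself. If $x=\omega\sqcup y$ then $x_a=\omega'\sqcup y$. By Lemma \ref{lem:small} and compactness, $\sX$ has only finitely many types of maximal rank. We call them its \emph{top types}.

\begin{definition}
A \emph{local map} $f\colon\sX\to\sY$ assigns to each $a\in\sX\mk x$ a marking $f(a)\in\sY\mk x$ and an isomorphism $f_a\colon x_a\to x_{f(a)}$. On a neighborhood of each type it must be given by a single \emph{formula}, in the following sense.
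\begin{itemize}
\item The marking $f(a)$ belongs to a fixed surgery of $\sY$, and each of its marks is the letter with a fixed name.
\item The map $f_a$ sends a fixed finite list of named or new letters to a fixed list of named or new letters, and it is the identity on all other letters.
\end{itemize}
\end{definition}

Local maps can be composed, and they induce continuous maps on types. Subdividing a set $U$ into clopen pieces gives an isomorphic operation.

\begin{lemma}[spreading out]\label{lem:spread}
Let $\omega$ be a type.
\begin{enumerate}
\item Any $\Gamma$-set obtained from $\omega$ by $G$-equivariantly deleting, adding and reconnecting finitely many letters is the result of a surgery defined near $\omega$.
\item Suppose $\omega\in\Omega(\sX)$ and $b\in\sY\mk\omega$, and let $\eta\colon\omega'\to\omega_b$ be an isomorphism which is the identity on almost all letters. Then $(b,\eta)$ is the value at $\omega$ of a local map to $\sY$ defined near $\omega$.
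\item Two local maps with the same value at $\omega$ agree near $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every letter of $\omega$ has a name, so the given data can be written as formulas. Consider the assertions that a formula defines a permutation, an admissible marking or an isomorphism, or that two formulas agree. Each holds automatically away from the finitely many letters mentioned and their neighbors. Each is therefore a Boolean combination of finitely many equations between names, and so holds on a clopen set.
\end{proof}

\subsection{Composition and Operators}
The product $\sX\sY$ has as its markings the pairs $(a,b)$ with $a\in\sX\mk x$ and $b\in\sY\mk{x_a}$, and its result is $(x_a)_b$. This is again a local operation. To see it, separate cases according to which marks of $b$ lie on which new letters, and regard the remaining marks of $b$ as marks of $x$. Locally in the combined type, each letter of $x_a$ named by $b$ is a fixed new letter or has a fixed name in $x$. Hence the conditions and formulas of $\sY$ become local conditions and formulas on $x$. For the same reason, a local map $f$ induces local maps $f\sY$ and $\sX f$.

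The \emph{operator} of $\sX$ is
\begin{equation}\label{eq:op}
[\sX]=\sum_{\omega\in\Omega(\sX)\text{ finite}}p_\omega\,p_{\omega'}^\perp\;\in\End(\Lambda_G).
\end{equation}
Only finitely many terms act on a given vector, because $|\omega|-|\omega'|$ is bounded. By \eqref{eq:emb}, the map $\ch$ identifies $[\sX]$ with the operator on functions
\begin{equation}\label{eq:fun}
(\sX f)(x)=\sum_{a\in\sX\mk x}f(x_a).
\end{equation}
Consequently $[\sX\sY]=[\sX][\sY]$, and the $\Z$-span $R_G$ of all the $[\sX]$ is a ring.

\begin{example}\label{ex:ops}
Adjoining a new orbit $c$ is a surgery with operator $p_c^\perp$. Marking a letter in an orbit isomorphic to $c$ and deleting that orbit has operator $p_c$.

For a quotient $A=G/H$ and $h\in A$, let $\sJ_{A,h}$ mark two letters $a,b$ with stabilizer $H$ in $G$ and with $Ga\neq Gb$. It sets $\sigma'(ga)=\sigma gb$ and $\sigma'(gb)=\sigma gha$ for $g\in A$. If $a$ and $b$ lie in different orbits $(A,i,h_1)$ and $(A,j,h_2)$, these are joined to form $(A,i+j,hh_1h_2)$. Otherwise they lie in one orbit $(A,i+j,h_0)$ with $b=g\sigma^ia$ and $i,j>0$. This orbit is cut into $(A,i,hg^{-1})$ and $(A,j,gh_0)$. Omitting $A$ from the subscripts and using \eqref{eq:cj}, we obtain
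\begin{equation}\label{eq:J}
[\sJ_{A,h}]=\sum_{i,j,h_1,h_2}\Big(p_{i,h_1}p_{j,h_2}p^\perp_{i+j,hh_1h_2}+p_{i+j,h^{-1}h_1h_2}p^\perp_{i,h_1}p^\perp_{j,h_2}\Big)=|A|^2\sum_\chi\chi(h)\,w_{2,0}^{A,\chi}.
\end{equation}
\end{example}

\section{Germs and the Classification of Local Operations}\label{sec:germs}

\subsection{Germs and Monodromy}
A \emph{germ} is a pair $(\omega,\omega')$ of finitely generated $\Gamma$-sets, with a bijection $\epsilon$ between cofinite subsets which commutes with $\sigma$ and $G$ on almost all letters. We do not distinguish between bijections that agree on almost all letters. An isomorphism of germs is a pair $(u,u')$ of isomorphisms of $\Gamma$-sets which intertwines the two bijections on almost all letters. Each type $\omega$ of a local operation has a germ $(\omega,\omega')$, with $\epsilon$ the identity.

\begin{lemma}\label{lem:germ}
An isomorphism between the germs of $\omega\in\Omega(\sX)$ and $\zeta\in\Omega(\sY)$ induces an isomorphism between the restrictions of $\sX$ and $\sY$ to suitable neighborhoods of $\omega$ and $\zeta$. Up to shrinking the neighborhoods, this construction is unique and compatible with composition.
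\end{lemma}

\begin{proof}
Transport the marking of $\zeta$ along $u^{-1}$ to a marking $b$ of $\omega$. The composite of $u'\colon\omega'\to\zeta'$ with the induced isomorphism $\zeta'\cong\omega_b$ is the identity on almost all letters. Lemma \ref{lem:spread}(2) now gives a local map. Uniqueness and compatibility with composition, hence invertibility, follow from Lemma \ref{lem:spread}(3).
\end{proof}

Germs are easy to classify. The map $\epsilon$ carries the positive end of each line of $\omega$ to the positive end of a line of $\omega'$. It extends from these ends to a unique isomorphism $\epsilon_+\colon\omega_\infty\to\omega'_\infty$. The negative ends give $\epsilon_-$ in the same way. We call
\[\pi=\epsilon_-^{-1}\epsilon_+\in\Aut_\Gamma(\omega_\infty)\]
the \emph{monodromy}. The maps $\epsilon_\pm$ determine $\epsilon$ on almost all letters, so a pair $(u,u')$ is an isomorphism of germs exactly when it intertwines both of them. Thus an isomorphism of germs is the same as a triple of isomorphisms of $\omega_\fin$, of $\omega'_\fin$ and of $(\omega_\infty,\pi)$.

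We call the orbits of $\Gamma\times\langle\pi\rangle$ on $\omega_\infty$ \emph{vertices}. A vertex is classified by a quadruple
\[v=(A,r,n,h),\qquad r\ge1,\quad n\in\Z,\quad h\in A.\]
Here $A$ is the quotient of $G$ acting freely on it, $r$ is its number of $\Gamma$-orbits, and $\pi^r=\sigma^nh^{-1}$ on it. So an isomorphism class of germs is a pair of classes of finite $\Gamma$-sets together with a finite multiset of vertices. For $G=1$ we write $v=(r,n)$.

Every vertex occurs. Mark letters $a_1,\dots,a_r$ in $r$ copies of $\Z\times A$, and reconnect equivariantly so that $\sigma'a_i=\sigma a_{i+1}$ for $i<r$. If $n\ge0$, join $a_r$ to $\sigma ha_1$ through $n$ new letters. If $n<0$, delete $\sigma a_1,\dots,\sigma^{-n}a_1$ and join $a_r$ to $\sigma^{1-n}ha_1$. Then $\pi a_{i+1}=a_i$ and $\pi(ha_1)=\sigma^na_r$, so the germ is $v$. We call this the \emph{standard model} of $v$.

\begin{definition}
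A \emph{cell} is a local operation with exactly one top type. Its germ is the germ of that type.
\end{definition}

By Lemmas \ref{lem:small} and \ref{lem:spread}(1), every germ $\gamma$ is the germ of some cell $\sV_\gamma$.

\begin{lemma}\label{lem:prod}
We have $\rk\sX\sY\le\rk\sX+\rk\sY$. Suppose that $\sX$ and $\sY$ are cells with top types $\omega$ and $\zeta$, and that $\omega'_\fin$ or $\zeta_\fin$ is empty. Then $\sX\sY$ is a cell whose germ is the disjoint union of their germs.
\end{lemma}

\begin{proof}
The type of $(a,b)$ consists of the type of $a$ together with those orbits marked by $b$ which the first surgery did not touch. This gives the inequality. For equality, $a$ and $b$ must have top types $\omega$ and $\zeta$, and $b$ must mark no line of $\omega'$. Under the last hypothesis $b$ cannot mark a finite orbit of $\omega'$ either, so the type is $\omega\sqcup\zeta$.
\end{proof}

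\subsection{Reading Germs from Operators}
To \emph{close} an infinite $\Gamma$-orbit of a type $\omega$ at length $k$ is to impose the relation $\sigma^k=1$ on it. If we close all infinite orbits and let the lengths tend to infinity, the resulting finite types converge to $\omega$. For large lengths the surgery produces $\omega'_\fin$, together with one orbit
\begin{equation}\label{eq:close}
(A,\;k_1+\dots+k_r+n,\;h)
\end{equation}
for each vertex $(A,r,n,h)$ whose orbits were closed at lengths $k_1,\dots,k_r$. This is clear for the standard models, and it follows in general from Lemma \ref{lem:germ}.

Let $\gamma$ be a germ, and number the infinite $\Gamma$-orbits of its source $1,\dots,s$. For a large integer $q$, close the $i$-th orbit at length $q^i$. Let $x_q$ and $x'_q$ be the resulting finite $\Gamma$-sets before and after the surgery.

\begin{proposition}\label{prop:count}
Let $\gamma$ be a germ of rank $\rho$. There is an integer $z_\gamma>0$ with the following property. If $\rk\sX\le\rho$, then for all large $q$ the coefficient of $p_{x_q}p^\perp_{x'_q}$ in $[\sX]$ is $z_\gamma$ times the number of types of $\sX$ with germ isomorphic to $\gamma$. For a single vertex $(A,r,n,h)$ we have $z_\gamma=r!$.
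\end{proposition}

\begin{proof}
The coefficient counts the types $\zeta\in\Omega(\sX)$ with $\zeta\cong x_q$ and $\zeta'\cong x'_q$. Consider a sequence of types $\zeta_q\cong x_q$, with $q\to\infty$, which converges to a type $\omega$. By Lemma \ref{lem:small}, $\zeta_q$ is eventually the disjoint union of $\omega_\fin$ and a quotient of $\omega_\infty$. By convergence, the image of each infinite $\Gamma$-orbit of $\omega$ eventually has the same stabilizer in $G$, and its size tends to infinity. These images are therefore exactly the $s$ long orbits of $x_q$.

Since $\rk\omega\le\rho$, no two infinite orbits have the same image, and $\rk\omega=\rho$. So $\zeta_q$ is obtained from $\omega$ by closing each infinite orbit $o$ at length $q^{\beta(o)}$, for some bijection $\beta$ onto $\{1,\dots,s\}$.

There are finitely many pairs $(\omega,\beta)$ with $\rk\omega=\rho$, and for large $q$ they give distinct types in $\Omega(\sX)$. By compactness and the preceding argument, for large $q$ every type being counted is among them. Again for large $q$, a number $n+\sum_{i\in B}q^i$ with $n$ bounded determines both $n$ and $B$. By \eqref{eq:close}, the pair $(\omega,\beta)$ therefore contributes exactly when two conditions hold: the finite parts of its germ are isomorphic to those of $\gamma$, and $\beta$ carries each vertex of $\omega$ onto a vertex of $\gamma$ with the same quadruple. Such a $\beta$ exists if and only if the germ of $\omega$ is isomorphic to $\gamma$. The number $z_\gamma$ of choices then depends only on $\gamma$.
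\end{proof}

\begin{theorem}\label{thm:class}
\begin{enumerate}
\item Two local operations are isomorphic if and only if they have the same operator.
\item Choose one cell $\sV_\gamma$ for each isomorphism class of germs. Then the $[\sV_\gamma]$ form a $\Z$-basis of $R_G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Isomorphic operations have the same operator by \eqref{eq:fun}. Conversely suppose that $[\sX]=[\sY]$, and use induction on the larger rank $\rho$. By Proposition \ref{prop:count}, the finitely many types of rank $\rho$ in $\sX$ and $\sY$ can be matched so that corresponding germs are isomorphic. By Lemma \ref{lem:germ}, matched types have isomorphic neighborhoods, which we may take pairwise disjoint. Removing these neighborhoods leaves two operations of smaller rank, or two empty ones, with the same operator. This proves (1).

The same removal shows that $[\sX]$ is the sum of the $[\sV_\gamma]$ over the germs of its top types, modulo operators of smaller rank. So the $[\sV_\gamma]$ span. They are independent by Proposition \ref{prop:count}, applied to a germ of largest rank in a supposed relation.
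\end{proof}

\subsection{The Ring of Local Operators}
By Lemma \ref{lem:prod}, rank defines a ring filtration of $R_G$. By Theorem \ref{thm:class} and its proof, the germs form a basis of the associated graded ring.

\begin{theorem}\label{thm:ring}
The algebra $\bW_G$ acts faithfully on $\Lambda_G$, with image $R_G\otimes\C$. For $G=1$ we have $\bW\cong R_1\otimes\Q$.
\end{theorem}

\begin{proof}
By Example \ref{ex:ops} and Fourier inversion in \eqref{eq:J}, the algebra $R_G\otimes\C$ contains all $\alpha_k^{A,\chi}$ and $w_{2,0}^{A,\chi}$. It therefore contains the image of $\bW_G$.

We next find the leading term of $w=w^{A,\chi}_{r,n}$ for $r\ge1$. Expand $w$ in the basis $[\sV_\gamma]$, and let $\gamma$ be a germ of largest rank that occurs. By Proposition \ref{prop:count}, the monomial $p_{x_q}p^\perp_{x'_q}$ occurs in $w$ for large $q$. By \eqref{eq:top} it has at most $r+1$ factors, all belonging to $A$. If $\gamma$ has positive rank then $x'_q$ is nonempty, so $\gamma$ has at most $r$ infinite $\Gamma$-orbits. Thus $w$ has filtration degree at most $r|A|$. A germ of rank $r|A|$ can occur only if it is a single vertex with no finite parts, and by homogeneity that vertex is $(A,r,n,h)$ for some $h$. For this germ, \eqref{eq:top} shows that the coefficient of $p_{x_q}p^\perp_{x'_q}$ in $w$ is $r!\,|A|^{-r-1}\chi(h)^{-1}$. Hence
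\begin{equation}\label{eq:symbol}
w^{A,\chi}_{r,n}=|A|^{-r-1}\sum_{h\in A}\chi(h)^{-1}\,[\sV_{(A,r,n,h)}]+(\text{terms of smaller rank}).
\end{equation}

By Lemma \ref{lem:prod}, the vertices commute in the associated graded ring, and the products $p_x\,v_1\cdots v_m\,p^\perp_{x'}$ are its basis of germs. Now \eqref{eq:symbol} is an invertible linear change of the variables $v$, and the $\alpha_k^{A,\chi}$ arise by invertible linear changes of the $p_c$ and of the $p_c^\perp$. Order the generators of $\bW_G$ so that the creation operators come first and the annihilation operators come last. The ordered monomials span $\bW_G$, and we have shown that they map to a basis of $R_G\otimes\C$. For $G=1$ the whole argument takes place over $\Q$.
\end{proof}

\section{A Categorification of $W_{1+\infty}$}\label{sec:cat}

In this section and the next, $G=1$.

\subsection{The Category $\cW$}
Let $\cF$ be the category of functors from the groupoid of finite permutations to finite dimensional complex vector spaces which vanish on almost all isomorphism classes. This is the category of the introduction. A local operation acts on it by the exact functor
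\[(\sX M)(x)=\bigoplus_{a\in\sX\mk x}M(x_a).\]
The product of operations corresponds to composition of functors. By \eqref{eq:fun}, the map $M\mapsto\ch(\dim M)$ intertwines this functor with the operator $[\sX]$.

A local map $f\colon\sX\to\sY$ gives natural transformations $f_*\colon\sX\to\sY$ and $f^*\colon\sY\to\sX$. Their only nonzero components are $M(f_a)$ and $M(f_a)^{-1}$ respectively, between the summands indexed by $a$ and $f(a)$.

\begin{definition}
The objects of $\cW$ are the local operations. The space $\Hom_\cW(\sX,\sY)$ is the $\C$-span of the natural transformations $g_*f^*$, for all spans of local maps $\sX\xleftarrow{f}\sZ\xrightarrow{g}\sY$.
\end{definition}

Two local maps $g\colon\sZ\to\sY$ and $f\colon\sZ'\to\sY$ have a fiber product. Its markings are the pairs $(c,c')$ with $g(c)=f(c')$, which is a clopen condition, and its result is $x_c$. The second projection uses the isomorphism $f_{c'}^{-1}g_c$. Comparing components gives $f^*g_*=(\mathrm{pr}_2)_*\mathrm{pr}_1^*$, so our morphisms are closed under composition. They are closed under horizontal composition because local maps are. Thus $\cW$ is a monoidal category, and it is additive under disjoint union.

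\begin{proposition}\label{prop:adj}
Every $\sX\in\cW$ has a biadjoint $\sX^\vee$, and $[\sX^\vee]$ is the adjoint operator of $[\sX]$.
\end{proposition}

\begin{proof}
It suffices to treat one surgery. Let $S$ be the finite set consisting of $I$, $D$, $J$, the names in the image of $\tau$, and the $\sigma$-neighbors of all of these. After subdividing $U$, we may assume that the coincidences among the names in $S$ are the same throughout $U$. Let $a^\vee$ be the marking of $x_a$ by the letters of $(a(S)\setminus a(D))\sqcup N$.

The pair $(x,a)$ is recovered from $(x_a,a^\vee)$ by a fixed formula: delete $N$, adjoin $a(D)$, and restore $\sigma$ on $a(J)\cup a(D)$. Let $\sX^\vee$ be the surgery given by this formula. We define it on those types for which the formula is valid, produces a marked permutation with type in $U$, and is undone by $\sX$. This is a clopen condition. Then $(x,a)\mapsto(x_a,a^\vee)$ is an equivalence between the groupoids of marked permutations for $\sX$ and $\sX^\vee$. We write $b\mapsto b^\vee$ for its inverse as well. It exchanges $\omega$ and $\omega'$, so \eqref{eq:op} gives the statement about operators.

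Let $\sX_0$ have the same markings as $\sX$ and perform no surgery. The span $\one\leftarrow\sX_0\to\sX\sX^\vee$, with second map $a\mapsto(a,a^\vee)$, gives morphisms $\one\to\sX\sX^\vee$ and $\sX\sX^\vee\to\one$. Exchanging the roles of $\sX$ and $\sX^\vee$ gives two more. Each of the four zigzag composites is computed by a fiber product. It consists of the triples $(a,a^\vee,a)$ or $(b,b^\vee,b)$, and so it is the identity span.
\end{proof}

\begin{theorem}\label{thm:main}
Two objects of $\cW$ are isomorphic if and only if they have the same operator. The split Grothendieck ring $K_0(\cW)$ equals $R_1$, and $K_0(\cW)\otimes\Q\cong\bW$.
\end{theorem}

\begin{proof}
Isomorphic objects give isomorphic functors, hence the same operator. The converse is Theorem \ref{thm:class}(1). So the monoid of isomorphism classes embeds in $R_1$ and generates it as a group. Now apply Theorem \ref{thm:ring}.
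\end{proof}

Together with Proposition \ref{prop:adj}, this proves Theorem \ref{thm:A}.

\subsection{The Categorical Sugawara Construction}
For $k>0$, let $\sA_k$ adjoin a $k$-cycle, and let $\sA_{-k}$ mark a letter on a $k$-cycle and delete that cycle. Put $\sA_0=0$. Let $\sL_n$ mark one letter. If $n\ge0$, it inserts $n$ letters after the mark. If $n<0$, it requires the marked cycle to have length greater than $|n|$ and deletes the $|n|$ letters after the mark. Then $[\sA_k]=\alpha_k$ and $[\sL_n]=\sum_{k,\,k+n>0}\alpha_{-k}\alpha_{k+n}$.

\begin{definition}
The \emph{Virasoro functors} are
$\displaystyle \sT_n=\sL_n^{\oplus2}\oplus\bigoplus_{i+j=n,\ ij>0}\sA_i\sA_j$.
\end{definition}

\begin{corollary}\label{cor:vir}
We have $[\sT_n]=2L_n$ and $\sT_n^\vee\cong\sT_{-n}$. For $m>n$ and $k>0$ there are isomorphisms in $\cW$
\begin{gather*}
\sT_m\sT_n\cong\sT_n\sT_m\oplus\sT_{m+n}^{\oplus 2(m-n)}\oplus\one^{\oplus\,\delta_{m,-n}(m^3-m)/3},\\
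\sA_k\sT_n\cong\sT_n\sA_k\oplus\sA_{n+k}^{\oplus2k},\qquad \sT_n\sA_{-k}\cong\sA_{-k}\sT_n\oplus\sA_{n-k}^{\oplus2k}.
\end{gather*}
\end{corollary}

\begin{proof}
In each case the two sides have the same operator, by \eqref{eq:vir} and $[L_n,\alpha_k]=-k\alpha_{n+k}$. Apply Theorem \ref{thm:main}.
\end{proof}

This proves Theorem \ref{thm:B}. The isomorphisms are induced by bijections, so they hold over any coefficient ring. On $\cF^{\boxtimes c}$, the sum of the $c$ copies of $\sT_n$ satisfies the corresponding relations of central charge $c$.

\begin{example}
Let $m>n\ge0$. In $\sL_m\sL_n$, the second mark is either an old letter or one of the $m$ new ones. The first part is symmetric in $m$ and $n$, and the second is $\sL_{m+n}^{\oplus m}$. This gives $\sL_m\sL_n\cong\sL_n\sL_m\oplus\sL_{m+n}^{\oplus(m-n)}$ directly.
\end{example}

\begin{remark}
Infinite dimensional morphism spaces are unavoidable in any nonzero linear monoidal category satisfying Theorem \ref{thm:B}. By biadjointness, $d(a,b,c)=\dim\Hom(\sT_a\sT_b\sT_c,\one)$ is cyclically symmetric. If it were finite, the relations would give $d(2,1,-3)>d(1,2,-3)\ge d(1,-3,2)=d(2,1,-3)$.
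\end{remark}

\section{Properties of Local Morphisms}\label{sec:hom}

\subsection{Khovanov's Heisenberg Category}
Recall that $\cH$ is the Karoubi envelope of a monoidal category $\cH'$ generated by objects $\sP,\sQ$ and by crossings, cups and caps, in which $\sQ\sP\cong\sP\sQ\oplus\one$. We use two results of Khovanov.
\begin{itemize}
\item[(H1)] The action of $\cH'$ on $\bigoplus_m\Rep S_m$ by induction and restriction is faithful. This is proved for $\End(\sP^m)$ in \cite[Section 4]{Kho}. All other morphism spaces reduce to these by adjunction and the isomorphism above.
\item[(H2)] Morphism spaces have bases of dotted matchings with bubbles, and the number of through strands cannot increase under composition. The quotient of $\End(\sP^a\sQ^b)$ by the diagrams with fewer than $a+b$ through strands is $DH_a\otimes DH_b^{\mathrm{op}}\otimes\Pi$. Here $DH_a$ is the degenerate affine Hecke algebra and $\Pi$ is a polynomial ring in countably many variables \cite[Section 2.1]{Kho}.
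\end{itemize}

Let $M\in\cF$. Decompose $M(x)$ into eigenspaces for the rotations of the cycles of $x$. An eigenspace labels each $k$-cycle by a character $\theta$ of $\Z/k$, and it is a representation of the group permuting the cycles with equal labels. This identifies $\cF$ with the restricted tensor product of copies of $\bigoplus_m\Rep S_m$ indexed by the pairs $(k,\theta)$. The copy with $k=1$ is the category on which the Bernstein complexes of \cite{Gon} act.

The corresponding restricted tensor product $\cH_\infty$ of copies of $\cH'$ thus acts on $\cF$. The decompositions under rotation of the deleted or adjoined cycle are
\[\sA_{-k}=\bigoplus_\theta\sP_{k,\theta},\qquad\sA_k=\bigoplus_\theta\sQ_{k,\theta}.\]
Crossings interchange two cycles. Cups and caps are, up to nonzero scalars, the components of the morphisms in Proposition \ref{prop:adj}. Hence $\cH_\infty$ acts through $\Kar\cW$.

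\subsection{Morphisms Modulo Lower Terms}
Let $\cW_\rho\subset\cW$ be the full subcategory of operations of rank at most $\rho$. Write $\cW_\rho/\cW_{\rho-1}$ for its quotient by the morphisms that factor through $\cW_{\rho-1}$. From now on $t\in\End(\one)$ denotes the morphism given by the span $\one\leftarrow\sL_0\to\one$. It acts on $M(x)$ as multiplication by $|x|$.

Call a germ \emph{pure} if both of its finite parts are empty, and fix one pure germ in each isomorphism class. If $\gamma$ is pure and contains the vertex $(r,n)$ exactly $m_{r,n}$ times, then
\begin{equation}\label{eq:aut}
\Aut\gamma=\prod_{r,n}\big(\Z^2/\Z(r,-n)\big)\wr S_{m_{r,n}},\qquad \Z^2/\Z(r,-n)\cong\Z\times\Z/\gcd(r,n).
\end{equation}
By Lemma \ref{lem:germ}, each $g\in\Aut\gamma$ gives an isomorphism between two neighborhoods of the top type of $\sV_\gamma$. Extend it by zero to an endomorphism $\hat g$ of $\sV_\gamma$. Modulo morphisms factoring through smaller rank, $\hat g$ is well defined and multiplicative in $g$.

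\begin{theorem}\label{thm:hom}
\begin{enumerate}
\item There is a $\C$-linear equivalence $\Kar(\C[t]\otimes\cH_\infty)\simeq\Kar\cW_0$.
\item Let $\rho\ge1$. Every object of $\cW_\rho/\cW_{\rho-1}$ is a direct sum of objects $\sV_\gamma\sS$, with $\gamma$ pure of rank $\rho$ and $\sS\in\cW_0$. There are no nonzero morphisms between such objects for different $\gamma$, and horizontal composition $g\otimes\varphi\mapsto\hat g\varphi$ gives isomorphisms
\[\C[\Aut\gamma]\otimes\Hom_\cW(\sS,\sS')\;\cong\;\Hom_{\cW_\rho/\cW_{\rho-1}}(\sV_\gamma\sS,\sV_\gamma\sS').\]
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\sA_{-\lambda}$ and $\sA_\mu$ for the products over the parts of partitions $\lambda,\mu$. By Lemma \ref{lem:prod}, every germ is the germ of a cell $\sV_\gamma\sA_{-\lambda}\sA_\mu$ with $\gamma$ pure. Together with Lemma \ref{lem:germ}, this proves the statements about objects.

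\emph{Step 1: a spanning principle.} A type $\zeta$ in the apex of a span $\sX\leftarrow\sZ\to\sY$ determines a \emph{datum} $(\zeta,a,b,\eta)$. It consists of the underlying permutation, markings $a\in\sX\mk\zeta$ and $b\in\sY\mk\zeta$, and an isomorphism $\eta\colon\zeta_a\to\zeta_b$ which is the identity on almost all letters. By Lemma \ref{lem:spread}, two spans are isomorphic near types with isomorphic data. Suppose that for each datum we choose a span whose apex is a cell with that datum at its top type. Then the chosen spans generate $\Hom_\cW(\sX,\sY)$ linearly. Indeed, subtracting from any span the chosen spans for its top types leaves a combination of spans with apex of smaller rank.

\emph{Step 2: fullness.} Let $\rho\ge0$, and take $\sX=\sV_\gamma\sS$ and $\sY=\sV_{\gamma'}\sS'$ with $\gamma,\gamma'$ pure of rank $\rho$. For $\rho=0$ we have $\sV_\gamma=\one$. Consider a datum $(\zeta,a,b,\eta)$. If the type of $a$ or of $b$ has rank less than $\rho$, then a small enough cell with this datum gives a morphism factoring through $\cW_{\rho-1}$, by Lemma \ref{lem:small}.

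Otherwise $a$ and $b$ each mark $\rho$ lines of $\zeta$. Say that $j$ lines are marked only by $a$, hence $j$ only by $b$, and that $l$ are marked by neither. The existence of $\eta$ shows that the two surgeries have the same monodromy on $\zeta_\infty$. This monodromy is therefore trivial on every line not marked by both. Let $\delta$ be the pure germ formed by the lines marked by both. Then $a$ and $b$ identify $\gamma$ and $\gamma'$ with the germ of the cell $\sV_\delta\sL_0^j$. The finite part of the datum is a span $\sS\leftarrow\sZ_0\to\sS'$ whose apex has a single, finite, type. Let $\varphi$ be its morphism, and form the composite
\[
\sV_\gamma\sS\to\sV_\delta\sL_0^j\sS\to\sV_\delta\sS\xrightarrow{\ t^l\varphi\ }\sV_\delta\sS'\to\sV_\delta\sL_0^j\sS'\to\sV_{\gamma'}\sS'.
\]
The outer arrows are the isomorphisms of Lemma \ref{lem:germ}, extended by zero. The second and fourth arrows come from forgetting $j$ marks. The apex of the composite span is a neighborhood of the top type in the cell $\sV_\delta\sL_0^{2j+l}\sZ_0$. Its datum is $(\zeta,a,b,\eta)$, because $\eta$ is determined on the lines by being the identity on almost all letters. If $j>0$, the composite factors through $\cW_{\rho-1}$. If $j=0$, then $\gamma=\gamma'$ and the composite is $\hat g\,(t^l\varphi)$ for some $g$. By Step 1, this proves the vanishing and surjectivity statements in (2).

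For $\rho=0$ we learn that the morphisms of $\cW_0$ are spanned by the $t^l\varphi$, where $\varphi$ comes from a span of rank zero. A local map between operations with one finite type only forgets some cycles that were deleted and adjoined again. Up to rotating and permuting cycles, it is therefore a nest of caps
\[\sA_{-\lambda}\sA_{-\nu}\sA_\nu\sA_\mu\to\sA_{-\lambda}\sA_\mu,\]
and its pullback is a nest of cups. So the functor in (1) is full.

\emph{Step 3: faithfulness in (1).} The category $\cH_\infty$ acts faithfully by (H1). A morphism $\sum_lt^l\varphi_l$ involves only finitely many cycle lengths. Adjoin a cycle of a larger length $k$, on which rotations act trivially. This leaves the $\varphi_l$ unchanged and replaces $t$ by $t+k$. Since $k$ is arbitrary, the morphism acts by zero only if every $\varphi_l$ does.

\emph{Step 4: faithfulness in (2).} Suppose that a finite sum $\Phi=\sum_g\hat g\varphi_g$ factors through some $\sY\in\cW_{\rho-1}$. Fix $M_0\in\cF$, a finite permutation $y$, and $v\in(\sS M_0)(y)$. We must show that $\varphi_gv=0$ for every $g$.

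Take $q$ large, and let $x_q,x_q'$ be attached to $\gamma$ as in Proposition \ref{prop:count}. Define $M\in\cF$ by $M(z\sqcup x'_q)=M_0(z)$, with the rotations of the cycles of $x'_q$ acting trivially, and let $M$ vanish on all other permutations. Put $x=y\sqcup x_q$. Let $e_i$ be the average over the rotations of the $i$-th cycle of $x_q$, and put
\[e=\prod_{i=1}^\rho(1-e_i).\]
This idempotent acts on $(\sX M)(x)$ for every $\sX$, and it commutes with all morphisms of $\cW$.

If a marking $a$ misses the $i$-th cycle, then the rotations of that cycle fix $a$ and act trivially on $M(x_a)$. So $e$ kills the summand indexed by $a$. For large $q$, no marking in $\sY\mk x$ meets all $\rho$ long cycles, since a limit of the types of such markings would have rank at least $\rho$. Hence $e$ kills $(\sY M)(x)$, and so $e\Phi=0$ at $(M,x)$.

Let $B$ be the set of markings in $\sV_\gamma\mk{x_q}$ which meet every cycle and have result isomorphic to $x'_q$. The corresponding summands of $(\sV_\gamma\sS'M)(x)$ form $\C[B]\otimes(\sS'M_0)(y)$, and likewise for $\sS$. The group of rotations acts freely on $B$ and trivially on the second factor. Let $a\in B$ be the marking obtained by closing the top type. For large $q$ the markings $a_g=\hat g(a)$ are defined and distinct, because closing is then injective on any given finite set of letters. Therefore
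\[0=e\Phi(a\otimes v)=\sum_g e(a_g)\otimes\varphi_g^{(q)}v,\]
where $\varphi_g^{(q)}$ is $\varphi_g$ with $t$ replaced by $t+|x'_q|$, as in Step 3.

Since the action on $B$ is free, the matrix entries of $e$ on $\C[B]$ differ from those of the identity by $O(1/q)$. The finitely many vectors $e(a_g)$ are thus linearly independent for large $q$. So $\varphi_g^{(q)}v=0$ for all large $q$. This vector is a polynomial in $|x'_q|$, which is unbounded. The polynomial vanishes identically, and hence $\varphi_gv=0$.
\end{proof}

\section{Idempotents and the Karoubi Envelope}\label{sec:kar}

Let $\gamma$ be any germ, with pure part $\gamma_\infty$ and finite parts of cycle types $\lambda$ and $\mu$. By \eqref{eq:aut}, we have $\Aut\gamma=\Z^l\rtimes K_\gamma$, where $l$ is the number of vertices and the finite group
\[
K_\gamma=\Aut(\lambda)\times\Aut(\mu)\times\prod_{r,n}\big(\Z/\gcd(r,n)\big)\wr S_{m_{r,n}}
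\]
permutes the coordinates of $\Z^l$. Here $\Aut(\lambda)$ is the centralizer of a permutation of cycle type $\lambda$.

We may choose the cell $\sV_{\gamma_\infty}$ so that $K_{\gamma_\infty}$ acts on it. Indeed, by Lemma \ref{lem:germ} the finitely many relations of this group hold on some neighborhood of the top type. The types all of whose translates lie in that neighborhood form an invariant neighborhood. Then $K_\gamma$ acts on the cell $\sX_\gamma=\sV_{\gamma_\infty}\sA_{-\lambda}\sA_\mu$. For an irreducible representation $V$ of $K_\gamma$, put
\[\sX_{\gamma,V}=\Hom_{K_\gamma}(V,\sX_\gamma)\in\Kar\cW.\]

\begin{theorem}\label{thm:kar}
The classes of the $\sX_{\gamma,V}$ form a $\Z$-basis of $K_0(\Kar\cW)$. The algebra $K_0(\Kar\cW)\otimes\C$ acts faithfully on $K_0(\cF)\otimes\C$, and it is the restricted tensor product
\[\bW_\infty=\bigotimes_{d\ge1}\ \bigotimes_{\chi\colon\Z/d\to\C^\times}(\bW\otimes\C).\]
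The subalgebra $K_0(\cW)\otimes\C$ is the factor $d=1$.
\end{theorem}

\subsection{The Classes Span}
We need the following standard fact.

\begin{lemma}\label{lem:exact}
Let $\mathcal B$ be a full additive subcategory, closed under summands, of an idempotent complete additive category $\cC$. Then $K_0(\mathcal B)\to K_0(\cC)\to K_0(\Kar(\cC/\mathcal B))$ is exact in the middle.
\end{lemma}

\begin{proof}
Let $[X]-[Y]$ lie in the kernel. After adding an object to both $X$ and $Y$, there are morphisms $f\colon X\to Y$ and $g\colon Y\to X$ which are inverse in $\cC/\mathcal B$. Write $1-gf=vu$ with $u\colon X\to B$ and $B\in\mathcal B$. Then $(f,u)\colon X\to Y\oplus B$ is split injective. Its complement $B'$ vanishes in $\cC/\mathcal B$, so it lies in $\mathcal B$. Thus $[X]-[Y]=[B]-[B']$.
\end{proof}

\begin{proposition}\label{prop:span}
The classes of the $\sX_{\gamma,V}$ generate the group $K_0(\Kar\cW)$.
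\end{proposition}

\begin{proof}
Let $\cC_{\rho,m}\subset\Kar\cW$ be the full subcategory generated, under sums and summands, by $\cW_{\rho-1}$ and by the cells $\sX_\gamma$ of rank $\rho$ for which $\lambda$ and $\mu$ have at most $m$ parts in total. Then $\cC_{\rho,-1}=\Kar\cW_{\rho-1}$ and $\bigcup_m\cC_{\rho,m}=\Kar\cW_\rho$. By Lemma \ref{lem:exact} and induction, it suffices to show that our classes generate $K_0$ of each category $\Kar(\cC_{\rho,m}/\cC_{\rho,m-1})$.

By Theorem \ref{thm:hom} and (H2), this category is the direct sum of the categories of finitely generated projective modules over the algebras
\[
E=\C[\Aut\gamma_\infty]\otimes\C[t]\otimes\bigotimes_{(k,\theta)}\big(DH_{a(k,\theta)}\otimes DH^{\mathrm{op}}_{b(k,\theta)}\otimes\Pi\big).
\]
Here $\gamma_\infty$ is pure of rank $\rho$, and $\sum(a(k,\theta)+b(k,\theta))=m$. Put $K=K_{\gamma_\infty}\times\prod(S_{a(k,\theta)}\times S_{b(k,\theta)})$. By the representation theory of wreath products, the $E$-modules induced from irreducible representations of $K$ are images of objects $\sX_{\gamma,V}$. So we must show that $K_0(\C[K])\to K_0(E)$ is onto.

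We use Quillen's theorem \cite[Section 6, Theorem 7]{Qui} in the following form. Let $E'$ be a nonnegatively filtered ring such that $E'_0$ and $\operatorname{gr}E'$ are noetherian of finite global dimension. Then $K_0(E'_0)\to K_0(E')$ is an isomorphism.

The algebra $E$ is the directed union of the subalgebras $E'$ that involve only finitely many of the variables of the rings $\Pi$. Filter $E'$ by degree in these variables, in $t$, and in the polynomial generators of the degenerate affine Hecke algebras. Then
\[E'_0=\C[z_1^{\pm1},\dots,z_l^{\pm1}]\rtimes K,\]
and $\operatorname{gr}E'$ is the skew group algebra of $K$ over a polynomial extension of this Laurent ring. Quillen's theorem gives $K_0(E'_0)\cong K_0(E')$. It also gives $K_0(\C[K])\cong K_0(\C[z_1,\dots,z_l]\rtimes K)$. Finally $E'_0$ is the localization of the last ring at the central element $z_1\cdots z_l$. Both rings are noetherian of finite global dimension, so this localization is onto on $K_0$.
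\end{proof}

\subsection{Characters}

\begin{proof}[Proof of Theorem \ref{thm:kar}]
Characters identify $K_0(\cF)\otimes\C$ with the finitely supported functions on isomorphism classes of pairs $(x,g)$, where $g\in\Aut x$. Split $x$ according to the size $d$ of the $g$-orbits. The part with $d\mid\ell$ is a $\Gamma$-set for $G=\Z/\ell$. In this way $K_0(\cF)\otimes\C$ is the tensor product of $\Lambda_{\Z/\ell}$ with a space accounting for the other values of $d$. By Theorem \ref{thm:ring}, the algebra $\bW_\infty=\bigcup_\ell\bW_{\Z/\ell}$ acts faithfully on it.

For $\kappa\in K_\gamma$, consider the class
\[c_{\gamma,\kappa}=\sum_V\tr(\kappa^{-1}|V)\,[\sX_{\gamma,V}]\in K_0(\Kar\cW)\otimes\C.\]
It sends the character of $M$ to the function
\begin{equation}\label{eq:trace}
(x,g)\longmapsto\tr\big(\kappa^{-1}g\,\big|\,(\sX_\gamma M)(x)\big)=\sum_{a\in\sX_\gamma\mk x,\ ga=\kappa(a)}\tr\big(g_a\,\big|\,M(x_a)\big).
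\end{equation}
Here $g_a$ is the composite of $g\colon x_a\to x_{ga}$ with $\kappa_a^{-1}\colon x_{\kappa(a)}\to x_a$.

Suppose that $\kappa^\ell=1$. Since $\kappa$ commutes with $g$, a marking in \eqref{eq:trace} satisfies $g^\ell a=a$, and $g_a^\ell$ is the automorphism of $x_a$ induced by $g^\ell$. So only the part of $x$ fixed by $g^\ell$ is affected, and the result on that part is again a $\Z\times\Z/\ell$-set.

We claim that $(x,g)\mapsto(x_a,g_a)$, on the markings with $ga=\kappa(a)$, is a local operation $\sX_\gamma^\kappa$ for $G=\Z/\ell$. The condition $ga=\kappa(a)$ is clopen. The map $g_a$ differs from $g$ only on a finite list of named or new letters, where it is locally given by a formula. Treat the $G$-orbits of these named letters as deleted, and adjoin those that survive as new letters. Then Definition \ref{def:op} is satisfied. Comparing \eqref{eq:trace} with \eqref{eq:fun} shows that $c_{\gamma,\kappa}$ acts as $[\sX_\gamma^\kappa]\otimes1$.

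The equation $ga=\kappa(a)$ expresses the action of $g$ on the marks through $\sigma$ alone. Hence the types of $\sX^\kappa_\gamma$ are the types of $\sX_\gamma$ fixed by $\kappa$, with the same ranks. So $\sX_\gamma^\kappa$ is a cell. By the construction in Lemma \ref{lem:germ}, its germ is $\gamma$ with the generator of $G$ acting by $\kappa^{-1}$.

A germ for $G=\Z/\ell$ is the same thing as a germ for $G=1$ with an automorphism of order dividing $\ell$. Every element of finite order in $\Z^l\rtimes K_\gamma$ is conjugate into $K_\gamma$, because the first cohomology of a finite group with coefficients in a permutation lattice vanishes. Elements of $K_\gamma$ which are conjugate in $\Z^l\rtimes K_\gamma$ are conjugate in its quotient $K_\gamma$. Now let $\gamma$ run over the classes of germs and $\kappa$ over the conjugacy classes of $K_\gamma$ with $\kappa^\ell=1$. The cells $\sX^\kappa_\gamma$ then realize each germ for $\Z/\ell$ exactly once. By Theorems \ref{thm:class}(2) and \ref{thm:ring}, their operators form a basis of $\bW_{\Z/\ell}$.

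Letting $\ell$ vary, we conclude that the $c_{\gamma,\kappa}$ act by a basis of $\bW_\infty$. Character tables are invertible, so the classes of the $\sX_{\gamma,V}$ also act by a basis of $\bW_\infty$. With Proposition \ref{prop:span}, this proves the statements about $K_0(\Kar\cW)$. Finally $c_{\gamma,1}=[\sX_\gamma]$, so the case $\ell=1$ identifies $K_0(\cW)\otimes\C$ with the factor $d=1$.
\end{proof}

\end{document}
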